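# Domino tilings of rectangles are 2-adically analytic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohn proved that the odd part of the number of domino tilings of a $2n\times2n$ square is 2-adically continuous in $n$ and satisfies a functional equation. We strengthen continuity to analyticity, with optimal congruences, and extend the result to all rectangles. The natural parameters come from the group $\Gamma(2)$: continuity in the two side lengths is false, already modulo 8. For squares we find the exact radius of convergence and show that Cohn's function is locally an isometry. We also prove two congruences observed by Propp and extend them to every power of 2.

## 1. Introduction

### Previous results

The $2n\times 2n$ square has $2^nf(n)^2$ domino tilings, with $f(n)$ odd and positive. Cohn [C] proved that $f$ is uniformly continuous 2-adically and that its extension satisfies $f(-1-n)=\pm f(n)$. His theorem gives no modulus of continuity. John and Sachs [JS] determined $f$ modulo $2^6$. Cheng and Guo [CG] proved an analogue of Cohn's theorem for square tori.

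For rectangles of fixed width, the counts obey a linear recurrence and a reciprocity law [P1]. Less is known when both sides grow:

- The count for the $m\times n$ rectangle is divisible by $2^{(\gcd(m+1,n+1)-1)/2}$ (see [BL]).
- The count for the $n\times2n$ rectangle is $1$ modulo 4 [T].
- A certain signed count is a Jacobi symbol [KKN].

Propp [P2, §1] called for finer results along the lines of Cohn's. He observed that for the $2n\times(2n+2)$ and $2n\times4n$ rectangles, the count modulo 8 appears to depend only on $n$ modulo 4. I know of no earlier proof of these observations, or of an analogue of Cohn's theorem for these families.

### Notation

Let $\nu$ be the 2-adic valuation, with $|2|=1/2$. Let $\mathbb Z_2\langle t_0,\dots,t_r\rangle$ be the ring of power series over $\mathbb Z_2$ whose coefficients tend to 0. Let $\Gamma(Q)$ be the kernel of $SL_2(\mathbb Z)\to SL_2(\mathbb Z/Q)$. Matrices act on pairs viewed as columns.

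Let $Z(M,N)$ be the number of domino tilings of the $(M-1)\times(N-1)$ rectangle. An empty rectangle has one tiling. For $M,N>0$ with $N$ odd, put $d=\gcd(M,N)$ and
$$
Z^*(M,N)=
\begin{cases}
\dfrac{Z(M,N)}{2^{(d-1)/2}}, & M\text{ odd},\\[3mm]
\left(\dfrac2d\right)\left(\dfrac{(-1)^{(d-1)/2}M/(2d)}{N/d}\right)\dfrac{Z(M,N)}{(4MN/d)^{(d-1)/2}}, & M\text{ even}.
\end{cases}
$$
The two factors in large parentheses are Jacobi symbols. Lemma 5 shows that $Z^*\in1+4\mathbb Z_2$. In particular, when both sides of the rectangle are even, $Z^*$ is the odd part of the number of tilings.

Extend $Z^*$ to all pairs of nonzero integers, not both even, by
$$Z^*(N,M)=Z^*(\pm M,\pm N)=Z^*(M,N).$$
Statements about $Z^*$ refer only to arguments at which it is defined.

### New results

**Theorem 1.** Let $v\in\mathbb Z^2\setminus 2\mathbb Z^2$, let $r\ge 0$, and let $\gamma_1,\dots,\gamma_r\in\Gamma(2)$. For odd $m$ and $j\in\mathbb Z^r$ put
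$$W(m,j)=Z^*\bigl(m\,\gamma_1^{j_1}\cdots\gamma_r^{j_r}v\bigr).$$
For each $(m,j)$ there is a series $G\in1+4\mathbb Z_2\langle t_0\rangle+8\mathbb Z_2\langle t_0,\dots,t_r\rangle$ such that
$$W(m+4t_0,\;j+4t)=G(t_0,t)\qquad(t_0\in\mathbb Z,\ t\in\mathbb Z^r).$$
Consequently, for all $k\ge0$,
$$m\equiv\pm m'\ (\mathrm{mod}\ 2^{k+1}),\quad j\equiv j'\ (\mathrm{mod}\ 2^{k})\quad\Longrightarrow\quad W(m,j)\equiv W(m',j')\ (\mathrm{mod}\ 2^{k+1}).$$

These moduli are optimal (see the end of §7). Squares are the case $r=0$, $v=(1,1)$. One series serves for positive and negative arguments alike, and this is the general form of Cohn's functional equation.

**Theorem 2.** Fix integers $a_1,b_1,a_2,b_2\ge0$. Put
$$v_n=(2a_1n+2b_1+1,\ 2a_2n+2b_2+1),\qquad T_n=Z^*(v_n)\qquad(n\in\mathbb Z).$$
Thus for $n\ge 0$, $T_n$ is the odd part of the number of tilings of the $2(a_1n+b_1)\times2(a_2n+b_2)$ rectangle. Let $\Delta=a_1(2b_2+1)-a_2(2b_1+1)$ and $D=\max(1,\Delta,-\Delta)$.

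(a) Each function $t\mapsto T_{n_0+4Dt}$ is given by a series in $\mathbb Z_2\langle t\rangle$. If $n\equiv n'\pmod{2^kD}$, then $T_n\equiv T_{n'}\pmod{2^{k+1}}$.

(b) For the $2n\times(2n+2)$ and $2n\times4n$ rectangles, the number of tilings modulo $2^{k+1}$ depends only on $n$ modulo $2^k$.

Propp's observations are the case $k=2$ of (b). Part (a) also gives new functional equations. For example, the continuous extension of the $2n\times4n$ count, evaluated at $-1-n$, counts tilings of the $2n\times(4n+2)$ rectangle.

**Theorem 3.** There is a series $\mathcal F\in\mathbb Q_2[[X]]$, with radius of convergence exactly $2^{-3/4}$, such that
$$f(n)=\mathcal F(n)\quad(n\text{ even}),\qquad f(n)=(-1)^{(n+1)/2}\mathcal F(-1-n)\quad(n\text{ odd}).$$
It maps $2\mathbb Z_2$ isometrically onto $1+2\mathbb Z_2$. Hence
$$\nu(f(n)-f(n'))=\nu(n-n')$$
whenever $n,n'$ are both even or are congruent modulo 4. For $k\ge1$, the numbers $f(0),f(2),\dots,f(2^k-2)$ represent every odd class modulo $2^k$ exactly once.

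Theorem 3 contains Cohn's theorem, including its signs.

**Theorem 4.**

(a) For every $k\ge1$ there is a normal subgroup $\Gamma_k$ of $\Gamma(2)$, of 2-power index, such that $Z^*(\gamma v)\equiv Z^*(v)\pmod{2^k}$ for all $\gamma\in\Gamma_k$ and all $v$.

(b) For every $Q\ge1$ there are coprime odd positive integers $M\equiv N\equiv1\pmod Q$ with $Z(M,N)\equiv5\pmod8$.

Since $Z(1,1)=1$, part (b) shows that $Z^*$ modulo 8 is not determined by the side lengths modulo any integer.

**Method.** We write $Z$ as a resultant, as Strehl [S] does, and run the Euclidean algorithm on $(M,N)$ inside a two-parameter family of Laurent series. Each step changes the logarithm of the resultant by an analytic function of the parameters.

## 2. The normalization

Put $s_{j,n}=4\cos^2(\pi j/n)$. For odd $n$, these numbers are algebraic units and
$$\prod_{0<j<n/2}s_{j,n}=\prod_{\zeta^n=1,\ \zeta\ne1}(1+\zeta)=1.\tag{1}$$
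For odd $N$, the formula of Kasteleyn [K] and Temperley–Fisher [TF] reads
$$Z(M,N)=\prod_{0<j<M/2}\ \prod_{0<k<N/2}(s_{j,M}+s_{k,N}).\tag{2}$$
For even $M$ we have dropped the factors with $j=M/2$, using (1).

Fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_2$. If $\omega\ne1$ is a root of unity of odd order, then $1\pm\omega$ are 2-adic units.

**Lemma 5.** $Z^*(M,N)\in1+4\mathbb Z_2$.

*Proof.* Take $M,N>0$ with $N$ odd. With $\zeta=e^{2\pi ij/M}$ and $\xi=e^{2\pi ik/N}$, the factor in (2) is $4+\alpha$, where
$$\alpha=\zeta+\zeta^{-1}+\xi+\xi^{-1}=\zeta^{-1}(1+\zeta\xi)(1+\zeta/\xi).\tag{3}$$

*Suppose $M$ is odd.* As in [C], the factor is a 2-adic unit unless $\zeta=\xi$. That happens $(d-1)/2$ times, and then the factor is $2s_{j,M}$. So $\nu(Z)=(d-1)/2$.

The $s_{j,M}$ are a permutation of the numbers $(\zeta+\zeta^{-1})^2$, and similarly for $N$. Hence $Z$ is the norm of the Gaussian integer $\prod\bigl(\zeta+\zeta^{-1}+i(\xi+\xi^{-1})\bigr)$; compare [J]. Its odd part is therefore 1 modulo 4.

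*Suppose $M=2K$.* Put $K'=K/d$ and $N'=N/d$. Let $C$ be the integer polynomial with
$$C(w+w^{-1})=\frac{w^K-w^{-K}}{w-w^{-1}}.$$
Then $Z=\prod_k C(c+4)$, where $c=\xi+\xi^{-1}$. We use Gauss's lemma for Jacobi symbols in the form
$$\prod_{0<k<n/2}2\sin\frac{2\pi bk}{n}=\Bigl(\frac bn\Bigr)\sqrt n\qquad(n\text{ odd},\ \gcd(b,n)=1).$$

If $N'\nmid k$, then $C(c+4)$ is congruent modulo 4 to
$$C(c)=\frac{2\sin(2\pi K'k/N')}{2\sin(2\pi k/N)}.$$
Over these $k$, the denominators multiply to $\sqrt N/\sqrt d=\sqrt{N'}$. The numerators form $(d-1)/2$ full periods and one half period. Each full period contributes $(-1)^{(N'-1)/2}N'\equiv1\pmod 4$. So these factors together contribute $\bigl(\frac{K'}{N'}\bigr)$ modulo 4.

For the other $(d-1)/2$ values of $k$ we have $\xi^d=1$. Put $\delta=\xi-\xi^{-1}$, a unit congruent to $c$ modulo 2. By Hensel's lemma, $c+4=w+w^{-1}$ with $w=\xi e^\psi$ and $\nu(\psi)\ge2$. Expanding gives $4\equiv\delta\psi+c\psi^2/2\pmod{16}$, so $\psi/4\equiv\delta^{-1}(1+2/c)\pmod4$. Thus
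$$\frac{C(c+4)}{4M}=\frac{2\sinh K\psi}{4M(w-w^{-1})}\equiv\frac{1+2/c}{\delta^2}=\frac1{c(c-2)}\pmod4.$$
Over these $k$ we have $\prod c=\bigl(\frac2d\bigr)$ and $\prod(c-2)=(-1)^{(d-1)/2}d\equiv1\pmod4$. Therefore
$$Z/(4M)^{(d-1)/2}\equiv\Bigl(\frac2d\Bigr)\Bigl(\frac{K'}{N'}\Bigr)\pmod4.$$
Since $N'\equiv\bigl(\frac{-1}{N'}\bigr)\pmod 4$, the lemma follows. ∎

Throughout, $\log$ is the 2-adic logarithm on $\overline{\mathbb Q}_2^{\times}$ with $\log2=0$. It is a homomorphism, and it maps $\mathbb Q_2^\times$ onto $4\mathbb Z_2$. Lemma 5 gives $Z^*=\exp\log Z^*$. Since $\exp$ is an isometry on $4\mathbb Z_2$, it suffices to study $\log Z^*$.

## 3. A family of Laurent series

Let $\rho$ be an indeterminate and put
$$u=\frac{\rho-\rho^{-1}}2,\qquad s=2(u+u^{-1}),\qquad x=\frac{\rho+1}{\rho(\rho-1)},\qquad y=-\rho^2x .$$
Direct calculation gives
$$x+x^{-1}=s-2,\qquad y+y^{-1}=-s-2.$$
The substitution $\rho\mapsto\rho^{-1}$ exchanges $x$ and $y$ and sends $u$ to $-u$.

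For $a=(p,q)\in\mathbb Z^2$ write $z^a=x^py^q$. Call $a$ *odd* if $p+q$ is odd. An odd vector is uniquely $a=\epsilon+2c$ with $\epsilon\in\{(1,0),(0,1)\}$ and $c\in\mathbb Z^2$. Define
$$F_a=\frac{z^{\epsilon+c}-z^{-c}}{z^\epsilon-1}.$$
Then $F_{-a}=-F_a$ and
$$F_a^2=\frac{z^a+z^{-a}-2}{\pm s-4},\qquad \pm s-4=\pm\frac{2(1\mp u)^2}{u},\tag{4}$$
with the upper signs when $q$ is even. For odd $n>0$,
$$F_{(n,0)}=\prod_{0<j<n/2}(s-s_{j,n}),\qquad F_{(0,n)}=\prod_{0<j<n/2}(-s-s_{j,n}).\tag{5}$$

Define $k_a\ge0$ by $p+q=\pm(2k_a+1)$. For odd $n$ put $\chi(n)=(n^2-1)/8$.

**Lemma 6.** $F_a$ is a rational function of $u$ whose finite poles lie in $\{0,1,-1\}$. Its Laurent series at 0 has integer coefficients and lowest term $\pm(2/u)^{k_a}$. Moreover,
$$F_a\equiv\pm1+2\chi(p+q)\,u^{-1}+2\chi(p-q)\,u\pmod4.\tag{6}$$

*Proof.* By the symmetry $\rho\mapsto\rho^{-1}$ we may assume $q$ is even. We have
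$$F_{(\pm1,0)}=\pm1,\qquad F_{(-1,2)}=-1-2u-\frac{4u^2}{1-u},\qquad F_{(1,2)}=F_{(-1,2)}-s-2 .$$
These four functions satisfy (6). All the others are obtained from them by the recurrences
$$F_{a+2c}+F_{a-2c}=(z^c+z^{-c})F_a=(\pm s-2)F_a,\qquad c\in\{(1,0),(0,1)\}.$$
This gives rationality, the location of the poles, and integrality. It also gives (6) by induction: the right side is $2u^{-1}+2+2u$ modulo 4, and $\chi(n+2)+\chi(n-2)$ is odd.

At $\rho=1$, the function $u$ is a local parameter, $x\sim2/u$, and $y\sim-2/u$. This gives the lowest term when $p+q>0$. For $p+q<0$ use $F_{-a}=-F_a$. ∎

Let $\mathcal E$ be the ring of series $\sum_{i\in\mathbb Z}c_iu^i$ with $c_i\in\mathbb Z_2$ and $c_i\to0$ as $i\to-\infty$. It is a complete discrete valuation ring with uniformizer 2 and residue field $\mathbb F_2((u))$. Write $[G]_i$ for the coefficient of $u^i$ in $G$, and put $\partial=u\,d/du$. Since $F_a\equiv1\pmod2$, we may define
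$$\ell_a=\log F_a\in2\mathcal E .$$
Note that $\ell_{-a}=\ell_a$.

Weierstrass preparation, applied to $u^{k_a}F_a$, gives
$$F_a=U_a\prod_{i=1}^{k_a}(1-u_i/u),\qquad U_a\in1+2\mathbb Z_2[[u]],\qquad 0<|u_i|<1.$$
We call the $u_i$ the *roots* of $F_a$. Comparing lowest terms gives $U_a(0)\prod u_i=\pm2^{k_a}$. Taking logarithms of the factorization gives
$$\ell_a=\log U_a-\sum_{j\ge1}\frac{u^{-j}}j\sum_iu_i^j.\tag{7}$$

For $G\in\mathbb Z_2[[u]][u^{-1}]$ put $R_a(G)=\prod_iG(u_i)\in\mathbb Q_2$. If $F_a$ and $F_b$ have no common root, put
$$\lambda(a,b)=\log R_a(F_b).$$
For all odd $a,b$ put $\Phi(a,b)=[\ell_b\,\partial\ell_a]_0$.

**Lemma 7.**

(i) If $G=u^mV$ with $m\in\mathbb Z$ and $V\in\mathbb Z_2[[u]]^\times$, then
$$\log R_a(G)=k_a\log V(0)-[\ell_a\,\partial G/G]_0 .$$

(ii) If $F_a$ and $F_b$ have no common root, then $\lambda(a,b)-\lambda(b,a)=\Phi(a,b)$.

(iii) At each root of $F_a$, for either corresponding value of $\rho$, we have $z^a=1$ and $F_{b+2a}=F_b$.

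Part (ii) is a form of the residue formula for the Contou-Carrère symbol [CC].

*Proof.* (i) For $G=u$, both sides equal $-\log U_a(0)$. For $G=V$, write $\log V=\log V(0)+\sum_{j\ge1}b_ju^j$. By (7), both sides equal $k_a\log V(0)+\sum_jb_j\sum_iu_i^j$. The general case follows by multiplicativity.

(ii) Let $u'_1,\dots,u'_{k_b}$ be the roots of $F_b$. Factoring $F_b$ and using (i), we get
$$\lambda(a,b)=\sum_{i,i'}\log(u_i-u'_{i'})+k_b\log U_a(0)+k_a\log U_b(0)-\sum_{j>0}j[\ell_a]_{-j}[\ell_b]_j .$$
The sum of the first three terms is symmetric in $a$ and $b$. So the difference is $\sum_{j\in\mathbb Z}j[\ell_a]_j[\ell_b]_{-j}=\Phi(a,b)$.

(iii) At a root we have $u\ne0,\pm1$, so $x$ and $y$ are finite and differ from 0 and 1. Both claims now follow from the definition of $F$. ∎

## 4. Analytic dependence on the parameters

Let $\varphi$ be an $\mathcal E$-valued function on a union of classes modulo 4 in $\mathbb Z^m$. Call $\varphi$ *regular* if on each class $w_0+4\mathbb Z^m$ it has the form
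$$\varphi(w)=H\bigl((w-w_0)/2\bigr),\qquad H\in\mathcal E[[X_1,\dots,X_m]].$$
Regularity is preserved by sums, products, $\partial$, $[\,\cdot\,]_0$, and integral affine changes of variables. If $\varphi$ takes values in $\mathbb Z_2$, applying $[\,\cdot\,]_0$ shows that $H$ can be taken over $\mathbb Z_2$.

Call $\varphi$ *good* if it is regular and takes values in $4\mathbb Z_2$. Evaluating $H$ at 0 and at twice the unit vectors shows that its constant term is then divisible by 4 and its linear coefficients are even. That is,
$$H\in(2,X_1,\dots,X_m)^2 .\tag{8}$$
In particular $H(2t)\in4\mathbb Z_2\langle t\rangle$. So every good function satisfies
$$w\equiv w'\pmod{2^k}\ \Longrightarrow\ \varphi(w)\equiv\varphi(w')\pmod{2^k}.\tag{9}$$

**Lemma 8.** The functions $a\mapsto\ell_a$ and $a\mapsto\frac12[\ell_a]_0$ are regular. The function $\Phi$ is good.

*Proof.* The element $\rho-1$ is a root of the Eisenstein polynomial $T^2+2(1-u)T-2u$. So $\mathcal O=\mathcal E\oplus\mathcal E\rho$ is a complete discrete valuation ring, and $\nu(\rho-1)=\frac12$.

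The equation $x+x^{-1}=s-2$ shows that $x\in\mathcal O^\times$. The equation $(x-1)^2=(s-4)x$ then gives $\nu(x-1)=\frac12$. Also
$$(x-x^{-1})^2=s(s-4),\qquad \rho-\rho^{-1}=2u,\qquad(\rho+\rho^{-1})^2=4(1+u^2).$$
So $x\pm x^{-1}$ and $\rho\pm\rho^{-1}$ all lie in $2\mathcal O$. Hence $x^4,\rho^4\in1+4\mathcal O$, and $\log x,\log\rho\in\mathcal O$.

Suppose first that $q$ is even and $p+q=2X+1$ with $X$ even. Put
$$\omega=x^X\rho^q,\qquad \theta=\log\omega=X\log x+q\log\rho\in2\mathcal O,\qquad \tau=\frac{2x}{x-1}.$$
Since $\omega^2\in1+4\mathcal O$, we have $\omega^2=e^{2\theta}$. The definition of $F_a$ gives
$$F_a=\pm\omega^{-1}\Bigl(1+\tau\,\frac{\omega^2-1}2\Bigr),\qquad\text{so}\qquad \ell_a=-\theta+\log\Bigl(1+\tau\,\frac{e^{2\theta}-1}2\Bigr).$$
The last expression is a power series in $\theta$ with coefficients in $\mathcal O$. Indeed, $2^{j-1}/j!\in\mathbb Z_2$ and $\nu(\tau^j/j)=j/2-\nu(j)\ge0$ for all $j\ge1$.

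Substitute $\theta=X\log x+Y\log\rho$, and project the coefficients from $\mathcal E\oplus\mathcal E\rho$ to $\mathcal E$. This gives a series $\mathcal L\in\mathcal E[[X,Y]]$ with $\ell_a=\mathcal L(X,q)$.

Next take $a=(2X+1,0)$ with $X\ge0$ even. Each equation $s=s_{j,n}$, with $n$ odd, has exactly one solution with $|u|<1$, because $s_{j,n}$ is a unit. So (1) and (5) give $R_a(s)=1$. Applying Lemma 7(i) to $s/2=u^{-1}(1+u^2)$, we find
$$[\mathcal L(X,0)]_0=2\Bigl[\mathcal L(X,0)\frac{u^2}{1+u^2}\Bigr]_0 .$$
These values of $X$ accumulate at 0, so this is an identity of power series. Therefore $[\mathcal L(X,Y)]_0$ lies in the ideal $(2,Y)$ of $\mathbb Z_2[[X,Y]]$.

On a class modulo 4 of the type considered, write $a=a_0+2(X_1,X_2)$. Then
$$\ell_a=\mathcal L(X_0+X_1+X_2,\ q_0+2X_2),$$
where $X_0$ and $q_0$ are even constants. This lies in $\mathcal E[[X_1,X_2]]$, and its image under $[\,\cdot\,]_0$ lies in $2\mathbb Z_2[[X_1,X_2]]$.

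Every other class reduces to this type by two operations. The map $a\mapsto-a$ fixes $\ell_a$, and exchanging $p$ and $q$ replaces $u$ by $-u$.

Finally, $\Phi$ is regular, and its values lie in $4\mathbb Z_2$ because $\ell_a,\ell_b\in2\mathcal E$. ∎

We also need the Pell polynomials
$$\Pi_L(u)=\frac{\rho^L-(-\rho)^{-L}}{\rho+\rho^{-1}}.$$
Put $\iota=1$ if $L$ is even and $\iota=0$ if $L$ is odd. With $u=\sinh\phi$, the classical expansions of $\cosh L\phi/\cosh\phi$ and $\sinh L\phi/\cosh\phi$ give $\Pi_L=(Lu)^\iota V_L$, where
$$V_L=\sum_{j\ge0}\frac{u^{2j}}{(2j+\iota)!}\prod_{i=1}^j\bigl(L^2-(2i-1+\iota)^2\bigr).$$
If $L=L_0+2X$, each factor in the product lies in $4\mathbb Z[X]$, while $\nu((2j+\iota)!)\le2j$. Hence
$$V_{L_0+2X}\in1+u\,\mathbb Z_2[X][[u]].\tag{10}$$
In particular, $L\mapsto\partial V_L/V_L$ is regular.

## 5. A formula for every rectangle

Let $\mathcal P$ be the set of integer $2\times2$ matrices whose rows $a,b$ are odd. Write $\lambda(P)=\lambda(a,b)$ and $\Phi(P)=\Phi(a,b)$. The group $\Gamma(2)$ acts on $\mathcal P$ by left multiplication. It is the direct product of $\{\pm I\}$ and the free group on
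$$A=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\2&1\end{pmatrix}.$$
Since $\Phi(-P)=\Phi(P)$, there are unique functions $c_\gamma$ on $\mathcal P$, for $\gamma\in\Gamma(2)$, such that
$$c_{\gamma\delta}(P)=c_\gamma(\delta P)+c_\delta(P),\tag{11}$$
$$c_A(P)=\Phi(AP)-\Phi(P),\qquad c_B=c_{-I}=0.$$
Each $c_\gamma$ is good, by Lemma 8. If $\lambda(P)$ is defined, then so is $\lambda(\gamma P)$, and
$$\lambda(\gamma P)=\lambda(P)+c_\gamma(P).\tag{12}$$
It is enough to check this on generators. For $-I$ it is clear, and for $B^{\pm1}$ it is Lemma 7(iii). For $A^{\pm1}$, exchange the rows by Lemma 7(ii), apply (iii), and exchange them back.

**Lemma 9.** $c_{\gamma^4}(P)\equiv0\pmod8$ for all $\gamma\in\Gamma(2)$ and $P\in\mathcal P$.

*Proof.* For $a=(p,q)$ put $\chi_a=\chi(p+q)$ and $\pi_a=pq/2=\chi(p+q)-\chi(p-q)$. Put $g_a=\chi_au^{-1}+(\chi_a-\pi_a)u$. By (6), $\ell_a\equiv2g_a+2g_a^2$ and $\partial\ell_a\equiv2g_a$ modulo 4. Since $g_b^2g_a$ has no constant term,
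$$\Phi(a,b)/4\equiv[g_ag_b]_0\equiv\chi_a\pi_b+\pi_a\chi_b\pmod2 .$$
Define, modulo 2,
$$\kappa(P)=\pi_a\chi_b,\qquad \beta_\gamma(P)=c_\gamma(P)/4+\kappa(\gamma P)-\kappa(P).$$
Then $\beta$ satisfies (11), and
$$\beta_A=\pi_b(\chi_{a+2b}-\chi_a),\qquad\beta_B=\pi_a(\chi_{b+2a}-\chi_b),\qquad\beta_{-I}=0.$$
These depend only on $P$ modulo 4, because $\chi(n+2n')-\chi(n)=n'(n+n')/2$. Hence every $\beta_\gamma$ depends only on $P$ modulo 4.

Since $\gamma^2\equiv I\pmod4$, we get $\beta_{\gamma^4}(P)=2\beta_{\gamma^2}(P)=0$. Since $\gamma^4\equiv I\pmod8$, we also have $\kappa(\gamma^4P)=\kappa(P)$. ∎

The next lemma evaluates $\lambda$ where the Euclidean algorithm stops.

**Lemma 10.** There is a good function $\Psi$ on $\mathcal P$ with the following property. If $P$ has rows $a$ and $b=a+(-L,L)$ with $L\ne0$, then $\lambda(P)$ is defined and
$$\lambda(P)=\Psi(P)+\iota\,k_a\log L .$$

*Proof.* For any $P\in\mathcal P$, with rows $a=(p,q)$ and $b=(p',q')$, put $L=q'-q$ and
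$$\Omega=\frac{u(1+u^2)}{(1-(-1)^{q'}u)^2},\qquad \Psi(P)=-\Bigl[\ell_a\Bigl(\frac{\partial\Omega}{2\Omega}+\iota+\frac{\partial V_L}{V_L}\Bigr)\Bigr]_0 .$$
We have $\partial\Omega/(2\Omega)\in\frac12+\mathbb Z_2[[u]]$. So $\Psi$ is regular, by Lemma 8 and (10).

Now let $b=a+(-L,L)$ with $L\neq0$. At a root of $F_a$ we have $z^b=(-\rho^2)^L$, and hence
$$z^b+z^{-b}-2=(-1)^L\,4(1+u^2)\,\Pi_L^2 .$$
By (4), at that root
$$F_b^2=\pm2\,\Omega\,(Lu)^{2\iota}V_L^2\ne0.$$
Multiplying over the roots and applying Lemma 7(i) gives the stated formula.

The value $\Psi(P)$ depends only on $a$ and $L$. For $L\ne0$, the formula shows that it lies in $\log\mathbb Q_2^\times=4\mathbb Z_2$. For $L=0$ the same follows by continuity. So $\Psi$ is good. ∎

Let $v=(M,N)$ with $N$ odd. Define a matrix $J$ and a good function $\Theta$ by
$$
\begin{aligned}
&J=I, &&\Theta(v)=0 &&(M\text{ odd}),\\
&J=\begin{pmatrix}0&1\\1&1\end{pmatrix}, &&\Theta(v)=\log R_{(0,N)}\Bigl(\frac{1+u}{1-u}\Bigr)=-\Bigl[\ell_{(0,N)}\frac{2u}{1-u^2}\Bigr]_0 &&(M\text{ even}).
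\end{aligned}
$$
The matrix $J$ normalizes every $\Gamma(Q)$. The entries of $Jv$ are odd and have greatest common divisor $d=\gcd(M,N)$.

There is a $g\in\Gamma(2)$ with $Jv=g(d,d)$. Indeed, if two odd entries differ in ordinary absolute value, one of $A^{\pm1},B^{\pm1}$ reduces the larger. The process ends at $(\pm d,\pm d)$, and $B$ and $-I$ adjust the signs.

**Proposition 11.** Let $v=(M,N)$ with $N$ odd and $M\neq0$. Suppose $Jv=\pm g(d,d)$ with $g\in\Gamma(2)$, and put $P=g^{-1}J\operatorname{diag}(M,N)$. Then
$$\log Z^*(v)=\Psi(P)+c_g(P)+\Theta(v).\tag{13}$$

*Proof.* Let $Z$ be the tiling number for the ordinary absolute values of $M$ and $N$. We first show that
$$\lambda\bigl(J\operatorname{diag}(M,N)\bigr)=\log Z-\Theta(v).$$
We write the argument for positive $M,N$. Changing their signs does not affect it, by (4) and $F_{-a}=-F_a$.

If $M$ is odd, (2) and (5) give $R_{(M,0)}(F_{(0,N)})=\pm Z$.

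If $M$ is even, the rows are $(0,N)$ and $(M,N)$. At the roots of $F_{(0,N)}$ we have $y^N=1$, and $s$ runs over the numbers $-s_{k,N}$. There (4) gives
$$F_{(M,N)}^2=\frac{x^M+x^{-M}-2}{-s-4}=-s\Bigl(\frac{1-u}{1+u}\Bigr)^2\prod_{0<j<M/2}(s-s_{j,M})^2 .$$
Multiplying over the roots and using (1) and (2) proves the claim.

The two row sums of $P$ are equal, with common value $\pm d$. So its rows are $a$ and $a+(-L,L)$, with $k_a=(d-1)/2$. Comparing determinants gives $L=\pm MN/d$, which is even exactly when $M$ is. Now (12) and Lemma 10 give
$$\log Z-\iota\,\frac{d-1}2\log\frac{MN}d=\Psi(P)+c_g(P)+\Theta(v).$$
The left side is $\log Z^*(v)$. ∎

## 6. Proofs of Theorems 1 and 2

### Proof of Theorem 1

By exchanging coordinates we may assume that the second entry of $v$ is odd. We may also assume $j=0$. To see this, replace $v$ by $\gamma_1^{j_1}\cdots\gamma_r^{j_r}v$, and conjugate $\gamma_i$ by $\gamma_1^{j_1}\cdots\gamma_{i-1}^{j_{i-1}}$.

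Write $Jv=g_0(d,d)$ and $\eta_i=J\gamma_iJ^{-1}$. Put
$$w=(m+4t_0)\gamma_1^{4t_1}\cdots\gamma_r^{4t_r}v,\qquad g=\eta_1^{4t_1}\cdots\eta_r^{4t_r}g_0,\qquad P=g^{-1}J\operatorname{diag}(w).$$
By (11) and (13),
$$\log Z^*(w)=\Psi(P)+\Theta(w)+c_{g_0}(P)+\sum_{i=1}^rc_{\eta_i^{4t_i}}(P_i),\tag{14}$$
where $P_i=\eta_{i+1}^{4t_{i+1}}\cdots\eta_r^{4t_r}g_0P$. The right side is defined for all integers $t_0,\dots,t_r$.

Let $\mathbb T=\mathbb Z_2\langle t_0,\dots,t_r\rangle$. It contains the subring
$$\Lambda=\mathbb Z_2[[2t_0,4t_1,\dots,4t_r]],$$
with maximal ideal $\mathfrak n=(2,2t_0,4t_1,\dots,4t_r)$. Inspecting monomials gives
$$\mathfrak n^2\subset4\mathbb Z_2\langle t_0\rangle+8\mathbb T .$$

*The first three terms of (14).* For $\eta\in\Gamma(2)$ write $\eta^2=I+4E$. For every integer $l$,
$$\eta^{2l}=I+\sum_{k\ge1}\frac{2^k}{k!}\,2l(2l-2)\cdots(2l-2k+2)\,E^k .$$
Since $2^k/k!\in2\mathbb Z_2$, as a series in $l$ this satisfies
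$$\eta^{2l}\in I+4l\,M_2\bigl(\mathbb Z_2[[2l]]\bigr).\tag{15}$$
Taking $l=\pm2t_i$, we see that the entries of $w$, $P$ and the $P_i$ lie in the ring $\mathbb Z+2\mathfrak n$. By (8), a good function of such arguments lies in $\mathfrak n^2$. So the first three terms of (14) lie in $\mathfrak n^2$.

*The remaining terms.* Fix $i$ and write $\eta=\eta_i$. Apply the same argument in $\Lambda[[2l]]$, using (15). It gives
$$c_{\eta^2}(\eta^{2l}P_i)=\sum_{k\ge0}h_k\,(2l)^k,\qquad h_k\in\Lambda,\quad h_0\in\mathfrak n^2,\quad h_1\in\mathfrak n .$$
By (11), $c_{\eta^{4t_i}}(P_i)$ is the sum of these expressions over $0\le l<2t_i$. For $t_i<0$ it is minus the sum over $2t_i\le l<0$. In both cases
$$c_{\eta^{4t_i}}(P_i)=\sum_{k\ge0}2^kh_kS_k(t_i),\tag{16}$$
where $S_k$ is the polynomial with $S_k(t)=\sum_{0\le l<2t}l^k$ for $t\ge0$.

Expanding $l^k$ in falling factorials shows that $S_k$ is an integer combination of the polynomials
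$$\frac{2t(2t-1)\cdots(2t-n+1)}{n},\qquad n\ge1.$$
The numerator has $\lceil n/2\rceil\ge\nu(n)$ factors divisible by 2. So $S_k\in\mathbb Z_2[t]$, and (16) converges in $\mathbb T$.

We have $S_0=2t$, $S_1=t(2t-1)$ and $S_2=t(2t-1)(4t-1)/3$. Modulo $8\mathbb T$, only the terms $k=1,2$ of (16) survive, and $S_1\equiv S_2\equiv t\pmod 2$. Also $h_1\in2\mathbb Z_2+2\mathbb Z_2t_0+4\mathbb T$ and $h_2\in\mathbb Z_2+2\mathbb T$. Hence (16) is congruent to
$$4t_i(\alpha_0+\alpha_1t_0)\pmod{8\mathbb T}$$
for some $\alpha_0,\alpha_1\in\mathbb Z_2$.

By Lemma 9, applied to $\eta^{t_i}$, the value of (16) at every integer point is divisible by 8. So $\alpha_0$ and $\alpha_1$ are even, and (16) lies in $8\mathbb T$.

Thus the right side of (14) lies in $4\mathbb Z_2\langle t_0\rangle+8\mathbb T$. Its exponential is the required series $G$.

For $k\le1$, the congruence in the theorem follows from Lemma 5. For $k\ge2$, use $W(-m,j)=W(m,j)$, and evaluate $G$ at $t_0\equiv0\pmod{2^{k-1}}$ and $t\equiv0\pmod{2^{k-2}}$. ∎

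### Proof of Theorem 2

(a) If $\Delta\ne0$, define $\gamma\in\Gamma(2)$ by
$$\gamma(M,N)=(M,N)+2(a_1N-a_2M)(a_1,a_2).$$
Then $\gamma v_n=v_{n+\Delta}$, and Theorem 1 applies with $r=1$.

If $\Delta=0$, then $v_n=(m_0+2m_1n)v$ for a fixed primitive vector $v$ and integers $m_0,m_1$. Theorem 1 applies with $r=0$.

(b) In both families $d=1$, so the count equals $Z^*$. For the $2n\times4n$ rectangles, $\Delta=-1$ and (a) applies.

For the $2n\times(2n+2)$ rectangles, $\Delta=2$, so we must gain a factor of 2 over (a). Put $N=2n+1$ and $\omega=x\rho^{N+2}$. At a root of $F_{(N,0)}$ we have $x^N=1$, so $y^{N+2}=-\omega^2$.

Since $(x\rho)^{\pm1}=(\rho+\rho^{-1}\pm2)/(2u)$, we have
$$\omega+\omega^{-1}=\frac{\rho+\rho^{-1}}u\,E_N,\qquad E_N:=\Pi_{N+2}+(1-u)\Pi_{N+1}.$$
So (4) gives $F_{(0,N+2)}^2=sE_N^2/(1+u)^2$ at each root.

By (10), $E_{N_0+2X}\in1+u\mathbb Z_2[X][[u]]$ for odd $N_0$. Since $R_{(N,0)}(s)=1$, Lemma 7(i) yields
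$$\log Z(N,N+2)=-\Bigl[\ell_{(N,0)}\Bigl(\frac{\partial E_N}{E_N}-\frac u{1+u}\Bigr)\Bigr]_0 .$$
The right side is a regular function of the odd integer $N$. Its values lie in $4\mathbb Z_2$ for $N>0$, and hence for all odd $N$ by continuity. So it is good, and (9) finishes the proof. ∎

## 7. Squares: proof of Theorem 3

Taking $g=I$ in (13) shows that $\log Z^*(N,N)$ is a good function of the odd integer $N$. So there is a series $H=\sum a_kX^k\in\mathbb Z_2[[X]]$ such that, for even $n$,
$$H(n)=\log f(n)^2\quad(n\ge0),\qquad H(n)=\log f(-1-n)^2\quad(n<0).$$

We use the values $f(0)=f(1)=1$ and $f(3)=29$. The last holds because the $6\times6$ square has $6728=8\cdot29^2$ tilings.

- From $H(0)=0$ we get $a_0=0$.
- From $H(-4)=\log841\equiv8\pmod{16}$ we get $a_1\equiv2\pmod4$.
- From $0=H(-2)\equiv-2a_1+4a_2\pmod8$ we get that $a_2$ is odd.

Define the formal series $\mathcal F=\exp(H/2)$, and factor it as
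$$\mathcal F=(1+X)\exp(X^4/4)\exp(K),\qquad K=\frac H2-\log(1+X)-\frac{X^4}4=\sum_{k\ge1}b_kX^k .$$
The coefficients satisfy
$$\nu(b_1)\ge1,\qquad\nu(b_2)\ge0,\qquad\nu(b_3),\nu(b_4)\ge-1,\qquad\nu(b_k)\ge-\max(1,\nu(k))\quad(k\ge5).$$
So $\nu(b_k)+0.7k\ge1.1$ for all $k$, and this quantity tends to infinity.

It follows that $\exp(K)$ and $\exp(-K)$ converge on the disc $\nu(X)\ge0.7$. So do $(1+X)^{\pm1}$. The remaining factor $\exp(X^4/4)$ converges exactly when $\nu(X)>3/4$. Hence $\mathcal F$ has radius of convergence exactly $2^{-3/4}$.

The same bounds give $K(2t)\in4\mathbb Z_2\langle t\rangle$. Therefore
$$\mathcal F(2t)\in1+2t+4\mathbb Z_2\langle t\rangle .$$
This shows that $\mathcal F$ is an isometry from $2\mathbb Z_2$ into $1+2\mathbb Z_2$. It induces an injection, hence a bijection, from the even to the odd classes modulo each $2^k$. By compactness it is onto.

Finally, $\mathcal F(n)^2=\exp H(n)$ for even $n$, so the formulas for $f$ hold up to sign. By [C, Lemma 3], $f(n)\equiv-1\pmod4$ if $n\equiv2\pmod4$, and $f(n)\equiv1\pmod4$ otherwise. Comparing with $\mathcal F(n)\equiv1+n\pmod4$ gives the stated signs. ∎

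**Optimality of the moduli in Theorem 1.** For squares, Theorem 3 gives $\nu(W(1+2^{k+1})-W(1))=k+1$ for all $k\ge2$.

For the variable $j$, take $W(j)=Z^*(2j+2,2j+1)$. This is the orbit of $(2,1)$ under $\left(\begin{smallmatrix}3&-2\\2&-1\end{smallmatrix}\right)$. The $7\times6$ and $7\times8$ rectangles give $W(3)=31529$ and $W(-5)=1292697$, which differ by $16\cdot78823$.

By Theorem 1, $W(3+4t)=W(3)+8t\,G_1(t)$ with $G_1\in\mathbb Z_2\langle t\rangle$. Since $G_1(-2)$ is a unit, $G_1(t)$ is a unit for every even $t$. Thus $\nu(W(3+2^k)-W(3))=k+1$ for all $k\ge3$.

## 8. Proof of Theorem 4

(a) Let $\Gamma_k$ be generated by the commutators and the $2^k$-th powers in $\Gamma(2^k)$. The group $\Gamma(2^k)$ is finitely generated and has 2-power index in $\Gamma(2)$, so $\Gamma_k$ also has 2-power index. It is normal in $GL_2(\mathbb Z)$. We may therefore assume that the second entry of $v$ is odd.

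Let $\gamma\in\Gamma_k$ and $\eta=J\gamma J^{-1}$. Apply (13) to $v$ with the matrix $g$, and to $\gamma v$ with the matrix $\eta g$. The two matrices $P$ are congruent modulo $2^k$. So (9) and (11) give
$$\log Z^*(\gamma v)-\log Z^*(v)\equiv c_\eta(gP)\pmod{2^k}.$$
Again by (9) and (11), the map $\delta\mapsto c_\delta(gP)$ is a homomorphism from $\Gamma(2^k)$ to $\mathbb Z/2^k$. It therefore vanishes at $\eta\in\Gamma_k$.

(b) For odd $M,N$ of either sign, and $\alpha$ as in (3), define the Dedekind-type sum
$$h(M,N)=\frac4{MN}\sum_{\zeta^M=1}\ \sum_{\xi^N=1}\frac1\alpha .$$
It is symmetric in $M$ and $N$, and $h(1,1)=1$.

Logarithmic differentiation in $\zeta$ of the identity $\prod_\xi\alpha=\zeta^N+\zeta^{-N}+2$ gives
$$\frac1N\sum_{\xi^N=1}\frac1\alpha=\begin{cases}\dfrac{\zeta^N-1}{(\zeta^N+1)(\zeta-\zeta^{-1})},&\zeta\ne1,\\[2mm] N/4,&\zeta=1.\end{cases}$$
Hence $h(M,N+2M)=h(M,N)+2$. By symmetry, both $A$ and $B$ increase $h$ by 2.

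Now let $M,N$ be positive, odd and coprime. Following [C], write (2) as $Z=\prod\alpha\cdot\prod(1+4/\alpha)$. By (3), each $\alpha$ here is an algebraic unit. Their product is rational, so it is $\pm1$, and Lemma 5 forces it to be $1$. Expand the second product to first order, and compare with $h$ by removing the terms with $\zeta=1$ or $\xi=1$. This gives
$$Z(M,N)\equiv1+\frac{MN\,h(M,N)-M^2-N^2+1}4\pmod{16}.\tag{17}$$

We finish with a standard noncongruence-subgroup argument. We may assume $32\mid Q$. Choose an integer $\mu\equiv5\pmod{32}$ prime to $Q$, and lift $\operatorname{diag}(\mu,\mu^{-1})\in SL_2(\mathbb Z/Q)$ to $g\in\Gamma(2)$. Then
$$\gamma=gAg^{-1}A^{-\mu^2}\equiv I\pmod Q .$$
One of $\pm g$ is a word in $A$ and $B$, so $\gamma$ is such a word, with exponent sum $1-\mu^2$. The coprime pair $(M,N)=\gamma(1,1)$ therefore satisfies
$$M\equiv N\equiv1\pmod Q,\qquad h(M,N)=1+2(1-\mu^2)\equiv17\pmod{32}.$$
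Applying suitable powers of $A^Q$ and then $B^Q$ makes both entries positive and preserves these congruences. Now (17) gives $Z(M,N)\equiv5\pmod8$. ∎
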